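\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\coker}{coker}
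\DeclareMathOperator{\lct}{lct}

\title[Volume vs. Euler characteristic]{Volume vs. Euler characteristic:\\ a local Miyaoka--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a deformation of a normal surface singularity, we compare the drop of Wahl's volume $-P\cdot P$ to the orbifold Euler characteristic of the nearby fiber. We prove a local Miyaoka--Yau inequality that holds for every deformation, and a stronger one for $\QQ$--Gorenstein deformations. We show that the coefficient of the volume is optimal in both. As applications, we bound the topology of Milnor fibers from below in terms of the link, give a local form of Miyaoka's bound on the number of nodes, and improve Borodzik's bound on $M$--numbers in deformations of plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset \CC^N$ be a normal surface singularity with link $M$. We will work with two invariants of $M$ that are multiplicative under finite coverings. The first is
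\[
\gamma(X)=1/|\pi_1(M)|,
\]
taken to be zero if the group is infinite. It is positive exactly for quotient singularities, among which we count smooth points. The second is Wahl's characteristic number \cite{Wah90}, now usually called the \emph{volume} \cite{BdFF}. If $E$ is the reduced exceptional curve of a good resolution, and $P$ is the nef part in the Zariski decomposition of $K+E$, then
\[
\Vol(X)=-P\cdot P .
\]
The volume is positive exactly when $(X,0)$ is not log canonical.

In this article, we study how these invariants change in a flat deformation $\lambda\colon(\cX,0)\to(\CC,0)$ of $(X,0)$. The \emph{nearby fiber} $F$ is the part of $\lambda^{-1}(t)$ in the closed ball of radius $\epsilon$, where $0<|t|\ll\epsilon\ll1$. It has boundary $M$ and finitely many normal singular points $x_1,\dots,x_k$; if there are none, $F$ is the Milnor fiber of a smoothing. We put
\[
\eo(F)=\chi(F)-\sum_i\bigl(1-\gamma(x_i)\bigr),\qquad \Vol(F)=\sum_i\Vol(x_i).
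\]
Removing small conical neighborhoods of the $x_i$ leaves a $4$--manifold whose canonical class is torsion on the boundary. This class therefore has a rational self-intersection number, which we denote by $K_F^2$.

For projective surfaces, the Bogomolov--Miyaoka--Yau inequality bounds $K^2$ by three times the Euler characteristic, and it has been extended to log canonical pairs \cite{Miy, KNS, Meg, Lan}. The search for local analogues, in which the surface is replaced by a Milnor fiber, goes back to Wahl \cite{Wah94}. We formulate the problem for arbitrary deformations:

\begin{question}[cf.\ \cite{Wah94}] \label{q:main}
Does the nearby fiber of every deformation of a normal surface singularity satisfy a Miyaoka--Yau inequality, with correction terms given by the volumes? What is its sharp form?
\end{question}

For a deformation of negative weight of a weighted homogeneous singularity, the nearby fiber is an affine surface with an explicit compactification, and global inequalities can be applied to it. Wahl obtained results for smoothings of this kind; see \cite{Wah94} and the discussion in \cite[Section~1]{Kol08}. A general nearby fiber comes with no such compactification. Nevertheless, the answer is positive without any hypothesis on the singularity or on the deformation:

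\begin{theorem}\label{thm:general}
For every deformation of a normal surface singularity $(X,0)$, the nearby fiber satisfies
\begin{equation}\label{eq:general}
K_F^2+\tfrac34\bigl(\Vol(X)-\Vol(F)\bigr)\ \leq\ 3\bigl(\eo(F)-\gamma(X)\bigr).
\end{equation}
If equality holds and the three terms are not all zero, then $F$ has only log canonical singularities, and $(X,0)$ has a star-shaped resolution graph whose central curve has discrepancy $-3$.
\end{theorem}

In other words, the defect $3\eo-K^2+\frac34\Vol$ cannot decrease when we pass from the singularity to the nearby fiber. We call the deformation \emph{$\QQ$--Gorenstein} if $K_\cX$ is $\QQ$--Cartier; this is automatic when $(X,0)$ is Gorenstein. In that case $K_F^2=0$, and the factor $\frac34$ can be dropped:

\begin{theorem}\label{thm:QG}
For every $\QQ$--Gorenstein deformation of $(X,0)$,
\begin{equation}\label{eq:QG}
0\ \leq\ \Vol(X)-\Vol(F)\ \leq\ 3\bigl(\eo(F)-\gamma(X)\bigr).
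\end{equation}
\end{theorem}

The difference between the two statements cannot be removed:

\begin{theorem}\label{thm:sharp}
The constant $\frac34$ in \eqref{eq:general} cannot be increased, even for rational singularities. The constant $3$ in \eqref{eq:QG} cannot be decreased, even for cones over smooth curves.
\end{theorem}

The behavior of the volume in families has been studied before. Its upper semicontinuity goes back to Ishii's work on plurigenera \cite{Ish}, and Okuma obtained simultaneous resolutions for Gorenstein families of constant positive volume \cite{Oku}. The closest work to ours is the recent solution of the $\mu$--constant problem for surfaces in $\CC^3$ \cite{OAI}. Its main numerical step shows that the volume is constant in a $\mu$--constant family of hypersurface singularities. For non-quotient singularities, this is an instance of Theorem~\ref{thm:QG} in which the right-hand side vanishes.

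The proofs of Theorems~\ref{thm:general} and~\ref{thm:QG} use a semistable minimal model of the deformation, a tool brought into this subject by Koll\'ar--Shepherd-Barron \cite{KSB}. As in \cite{OAI}, we integrate local Euler characteristics over its central fiber and apply the global inequality to each compact component. Subsections~\ref{ss:model}--\ref{ss:square} adapt that argument to arbitrary deformations and to orbifold weights. When $K_\cX$ is not $\QQ$--Cartier, however, the compact components do not account for everything. A partial resolution of $X$ is left over, and its Euler characteristic can be negative. Two further ingredients deal with this. One is a sharp Miyaoka--Yau inequality for partial resolutions (Proposition~\ref{prop:partial}). The other compares the volumes of $F$ with those of the leftover partial resolution (Proposition~\ref{prop:forms}). The coefficient $\frac34$ comes from the first ingredient. It is also the coefficient suggested by the work of Burns--Epstein \cite{BE}, whose boundary invariant for a homogeneous circle bundle over a curve of genus at least two is, up to sign, a quarter of the volume.

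Turning to applications, we first consider smoothings. For a resolution $\tilde X$, the number $\theta=K_{\tilde X}^2-2\chi(\tilde X)-3\sigma(\tilde X)$ depends only on the link. Thus both lower bounds below can be read off from the resolution graph.

\begin{cor}\label{cor:milnor}
Every Milnor fiber $F$ of $(X,0)$ satisfies
\[
\chi(F)-3\sigma(F)\ \geq\ \theta+\tfrac34\Vol(X)+3\gamma(X).
\]
If the smoothing is $\QQ$--Gorenstein, its Milnor number satisfies $\mu+1\geq\frac13\Vol(X)$.
\end{cor}

When the nearby fiber is singular, we get obstructions to adjacency. For a complete intersection singularity with Milnor number $\mu$, put $\beta=\mu+1-\gamma-\frac13\Vol$.

\begin{cor}\label{cor:adjacency}
In every deformation of an isolated complete intersection surface singularity, $\sum_i\beta(x_i)\leq\beta(X)$. In particular, the nearby fiber has at most $\frac23(\mu+1)-\frac29\Vol(X)$ nodes.
\end{cor}

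For the cone over a smooth plane curve of degree $d\geq3$, this bound is $\frac49d^3-\frac23d^2$. It has the same leading term as Miyaoka's bound for projective surfaces of degree $d$ \cite{Miy}, but the corollary does not require any homogeneity.

There is a version for plane curves as well. The $M$--number of a reduced curve germ $C\subset\CC^2$ is $M(C)=\mu(C)-\Vol(\CC^2,C)$, where the volume of a pair is defined in Section~\ref{s:partial}; see \cite{Ore, Bor}. For example, $M(x^p+y^q)=p+q-\frac pq-\frac qp-1$ for $p,q\geq2$.

\begin{cor}\label{cor:curves}
Let $C_t$ be the nearby curve in a deformation of a reduced plane curve germ $C$, and let $z_1,\dots,z_k$ be its singular points. Then
\[
\sum_i M(z_i)\ \leq\ M(C)+2b_1(C_t).
\]
\end{cor}

Suppose that $C$ is irreducible, and that $C_t$ has geometric genus $g$, $R$ nodes, and otherwise only unibranch singularities. Using Tristram--Levine signatures, Borodzik \cite{Bor} showed that the sum of the $M$--numbers of the unibranch points is less than $M(C)+8g+2R+\frac29$. Since $b_1(C_t)=2g+R$ and a node has $M=1$, Corollary~\ref{cor:curves} lowers this bound to $M(C)+4g+R$.

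The examples showing that \eqref{eq:QG} is optimal have singular nearby fibers. We do not know the answer to the following:

\begin{question}
What is the smallest constant $c\leq3$ such that $\Vol(X)\leq c\,(\mu+1)$ for all $\QQ$--Gorenstein smoothings?
\end{question}

\smallskip
\noindent\textit{Organization of the paper:} Section~\ref{s:partial} collects the properties of the volume that we need and establishes the inequality for partial resolutions. Theorems~\ref{thm:general} and~\ref{thm:QG} are proved in Section~\ref{s:proof}. Section~\ref{s:examples} contains the examples behind Theorem~\ref{thm:sharp}, and the three corollaries are derived in Section~\ref{s:applications}.

\section{The inequality for partial resolutions}\label{s:partial}

We begin with some background on intersection theory. A \emph{partial resolution} of a normal surface germ $(X,0)$ is a proper bimeromorphic map $p\colon Z\to X$ from a normal surface which is an isomorphism over $X\setminus0$. A \emph{cycle} is a rational combination of its exceptional curves, and a divisor is \emph{nef} if it is nonnegative on all of these curves. Pullbacks and intersection numbers of Weil divisors are taken in Mumford's sense.

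We use the following standard facts, see \cite{Sak}. The intersection form on cycles is negative definite, and any collection of exceptional curves can be contracted. All coefficients of a nonzero nef cycle are negative. Every cycle has a unique Zariski decomposition $A=P+N$, with $P$ nef, $N\geq0$ and $P\cdot N=0$, and $P$ is the largest nef cycle with $P\leq A$.

The number $-P^2$ can be estimated from both sides:
\begin{align}
-P^2&\leq -G^2 &&\text{for every cycle } G\leq A, \label{eq:upper}\\
-P^2&\geq Q^2-2Q\cdot A &&\text{for every nef cycle } Q. \label{eq:lower}
\end{align}
Indeed, $P\cdot(G-P)=P\cdot(G-A)\leq0$, so $G^2=P^2+2P\cdot(G-P)+(G-P)^2\leq P^2$. Similarly, $Q^2-2Q\cdot A\leq Q^2-2Q\cdot P=(Q-P)^2-P^2\leq-P^2$. By \eqref{eq:upper}, $-P^2$ is the squared distance from the origin to the set $\{G\leq A\}$, so it depends continuously on $A$.

\subsection{Volumes}\label{ss:volumes}
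Let $B\subset X$ be a reduced curve germ, possibly empty. Take a partial resolution $p\colon Z\to X$ with reduced exceptional curve $E\neq\emptyset$ and strict transform $\tilde B$, such that $(Z,E+\tilde B)$ is log canonical. The coefficients of the cycle
\[
A_Z=K_Z+E+\tilde B-p^*(K_X+B)
\]
are the log discrepancies of $(X,B)$. We define $\Vol(X,B)=-P^2$, where $P$ is the nef part of $A_Z$. If $q\colon\tilde X\to Z$ is a log resolution, then $A_{\tilde X}-q^*A_Z$ is effective and $q$--exceptional, so the nef part of $A_{\tilde X}$ is $q^*P$. Hence the definition does not depend on $Z$. For $B=\emptyset$ we recover $\Vol(X)$.

Quotient singularities are those whose log discrepancies are all positive \cite[Section~4.1]{KM}. Consequently, when $B=\emptyset$,
\begin{equation}\label{eq:nefmodel}
K_Z+E \text{ nef}\quad\Longrightarrow\quad \Vol(X)=-A_Z^2\ \text{ and }\ \gamma(X)=0 .
\end{equation}

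The volume also measures the growth of plurigenera. Wahl's formula concerns a good resolution, and it applies to $Z$ because the direct image below is unchanged on passing to $\tilde X$.

\begin{prop}[\cite{Wah90}]\label{prop:wahl}
Let $(Z,E)$ be log canonical as above, with $B=\emptyset$. For sufficiently divisible $m$,
\[
\dim\ \OO_X(mK_X)\big/p_*\OO_Z\bigl(m(K_Z+E)\bigr)=\tfrac12\Vol(X)\,m^2+O(m).
\]
\end{prop}

\subsection{Two local estimates}
Let $C\neq\emptyset$ be a reduced curve germ on a normal surface germ $(Y,y)$. Take a log resolution $p$ of the pair, with $E\neq\emptyset$, and let $A_C=K+E+\tilde C-p^*(K_Y+C)$. We set
\[
m(y)=-A_C\cdot\tilde C .
\]
This does not depend on $p$: a blowup away from $\tilde C$ does not affect it, and a blowup at a point of $E\cap\tilde C$ replaces $A_C$ by its pullback.

\begin{lemma}\label{lem:curve}
We have $\Vol(Y,C)\leq\Vol(y)+4\gamma(y)+4m(y)$, with equality if and only if $(Y,C)$ is purely log terminal (plt) at $y$.
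\end{lemma}

\begin{proof}
If the pair is plt, then $y$ is a cyclic quotient singularity of some order $n\geq1$, and $C$ is the image of a coordinate axis \cite[Theorem~4.15]{KM}. Both volumes vanish, $\gamma(y)=1/n$, and $\tilde C$ meets a single exceptional curve, of log discrepancy $1/n$. Thus $m(y)=-1/n$ and equality holds.

Suppose that the pair is not plt. Run the minimal model program for $K+E+\tilde C$ over $Y$. If it contracts all of $E$, then $(Y,C)$ is divisorial log terminal (dlt), so $C$ is a node on a smooth surface; in this case we blow up the node once. In either case, we obtain a dlt pair $(Z,E_Z+C_Z)$ with $E_Z\neq\emptyset$ and $K_Z+E_Z+C_Z$ nef. This pair has simple normal crossings at the points of $E_Z\cap C_Z$. We may therefore choose $p$ to factor through a resolution of $Z$ that is an isomorphism near these points. The negative part of $A_C$ is then disjoint from $\tilde C$, and the nef part $P_C$ satisfies
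\[
m(y)=-P_C\cdot\tilde C\geq0 .
\]
Write $p^*C=\tilde C+\Gamma$. All coefficients of $\Gamma$ are positive, $P_C\cdot\Gamma=m(y)$, and the log discrepancy cycle of $Y$ itself is $A_C+\Gamma$. Applying \eqref{eq:lower} with $Q=P_C$, we get
\[
\Vol(y)\geq P_C^2-2P_C\cdot(A_C+\Gamma)=\Vol(Y,C)-2m(y).
\]
This proves the inequality, and shows that it is strict if $m(y)>0$. If $m(y)=0$, then $P_C=0$, so $A_C\geq0$ and all coefficients of $A_C+\Gamma$ are positive. Then $\gamma(y)>0$, and the inequality is again strict.
\end{proof}

The second estimate is a known consequence of the inequality of de Fernex--Ein--Musta\c t\u a \cite{dFEM}: an ideal $\mathfrak a$ that is primary to the maximal ideal of $(\CC^2,0)$ satisfies $\lct(\mathfrak a)^2\,e(\mathfrak a)\geq4$, where $\lct$ is the log canonical threshold and $e$ the multiplicity.

\begin{lemma}\label{lem:quotient}
Let $(X,0)$ be a quotient singularity, and let $p\colon X'\to X$ be a partial resolution with irreducible exceptional curve $C$. Write $K_{X'}=p^*K_X-aC$ and $b=-C^2$. Then $4\gamma(X)\leq(a-1)^2b$.
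\end{lemma}

\begin{proof}
Write $X=\CC^2/G$, with $G$ acting freely away from the origin, and note that $a<1$. Let $V$ be the normalization of the main component of $X'\times_X\CC^2$, and let $C_j$ be the exceptional curves of $V\to\CC^2$. The map $h\colon V\to X'$ is finite of degree $|G|$, and $K_V+\sum C_j=h^*(K_{X'}+C)$. Hence the log discrepancies $\alpha_j$ of the $C_j$ over $\CC^2$ satisfy $\sum\alpha_jC_j=(1-a)h^*C$. The negative of this cycle is positive on every $C_j$, and it is $\QQ$--Cartier because $V$ has rational singularities. So for large and divisible $n$, the sheaf $\OO_V(-n\sum\alpha_jC_j)$ is generated by an ideal $\mathfrak a\subset\OO_{\CC^2,0}$. We have $\lct(\mathfrak a)\leq1/n$ and $e(\mathfrak a)=n^2(1-a)^2b\,|G|$. Therefore $(1-a)^2b\,|G|\geq4$.
\end{proof}

\subsection{The defect of a partial resolution}
Let $p\colon X'\to X$ be a partial resolution. We regard $\gamma$ as a constructible function on $X'$, and write $\int\cdot\,d\chi$ for integration with respect to the Euler characteristic. Put
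\[
\eo(X')=\int_{p^{-1}(0)}\gamma\,d\chi,\qquad \Vol(X')=\sum_{y\in p^{-1}(0)}\Vol(y),\qquad K_{X'}^2=(K_{X'}-p^*K_X)^2,
\]
and define
\[
\delta(X')=3\eo(X')-K_{X'}^2+\tfrac34\Vol(X').
\]
For the identity map, this is $\delta(X)=3\gamma(X)+\frac34\Vol(X)$.

\begin{prop}\label{prop:partial}
Every partial resolution satisfies $\delta(X')\geq\delta(X)$. If equality holds and $X'\neq X$, then the exceptional curve $C$ is irreducible, it has discrepancy $-3$, and $(X',C)$ is plt.
\end{prop}

\begin{proof}
Assume first that $C$ is irreducible. Write $K_{X'}=p^*K_X-aC$ and $b=-C^2$, so that $K_{X'}^2=-a^2b$. Let $y_i$ be the points of $C$ where $X'$ or $C$ is singular, and let $C^\circ$ be their complement in $C$. Choose a log resolution $r\colon\tilde X\to X'$ of $(X',C)$ which is nontrivial exactly over the $y_i$. Let $E_i$, $A_i$ and $P_i$ be the exceptional curve over $y_i$, the log discrepancy cycle of the pair $(X',C)$ at $y_i$, and its nef part. Then
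\[
K_{\tilde X}+\tilde C+\sum E_i-r^*p^*K_X=(1-a)\,r^*C+\sum A_i .
\]
Intersecting with $\tilde C$ and using adjunction gives
\begin{equation}\label{eq:adjunction}
\sum m(y_i)=\chi(C^\circ)+(a-1)b .
\end{equation}
Next, apply \eqref{eq:upper} to $G=(1-a)r^*C+\sum P_i$, whose summands are mutually orthogonal. It bounds $\Vol(X)$ by $(a-1)^2b-\sum P_i^2$. If $\gamma(X)>0$, then $\Vol(X)=0$ and we use Lemma~\ref{lem:quotient} instead. In both cases,
\[
\Vol(X)+4\gamma(X)\leq(a-1)^2b-\sum P_i^2 .
\]
We now estimate each $-P_i^2$ by Lemma~\ref{lem:curve} and substitute \eqref{eq:adjunction}:
\[
\Vol(X)+4\gamma(X)\leq\Vol(X')+4\eo(X')+(a-1)(a+3)\,b .
\]
Since $(a-1)(a+3)=\frac43a^2-\frac13(a-3)^2$, multiplying by $\frac34$ yields
\[
\delta(X')-\delta(X)\geq\tfrac14(a-3)^2b .
\]
If $\delta(X')=\delta(X)$, then $a=3$, and the pair is plt at each $y_i$ by Lemma~\ref{lem:curve}.

In general, contract the exceptional curves one at a time, to get a chain $X'=X_n\to\dots\to X_1\to X_0=X$. The relative canonical cycles of the steps pull back to mutually orthogonal cycles on $X'$. Hence $\delta(X_{j+1})-\delta(X_j)$ is the difference estimated above, for the germ of $X_j$ at the image of the contracted curve, and it is nonnegative. If all the differences vanish, then $X_1$ has only quotient singularities. A second step would then have $a<1$, so $n=1$.
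\end{proof}

The partial resolutions that arise from deformations have an additional property.

\begin{lemma}\label{lem:nef}
Let $p\colon Z\to X$ be a partial resolution, and let $D$ be a reduced, possibly empty, union of exceptional curves. Suppose that $(Z,D)$ is log canonical and $P_Z=K_Z+D-p^*K_X$ is nef. Let $Z\to X'$ be the contraction of $D$. Then
\[
P_Z^2=K_{X'}^2-\Vol(X')\qquad\text{and}\qquad 0\leq\Vol(X)-\Vol(X')\leq-K_{X'}^2 .
\]
\end{lemma}

\begin{proof}
Let $K_{X'/X}$ be the relative canonical cycle of $X'$. Then $P_Z$ is the orthogonal sum of the pullback of $K_{X'/X}$ and the log discrepancy cycles over the points in the image of $D$. All other points of $X'$ are log canonical, so the first formula follows from \eqref{eq:nefmodel}.

Take a good resolution $\tilde X$ of $X$ that dominates $Z$, with log discrepancy cycle $A=P+N$. Since $(Z,D)$ is log canonical, the pullback of $P_Z$ is at most $A$. By \eqref{eq:upper}, $\Vol(X)\leq-P_Z^2$, which is the upper bound.

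The pullback of $P_Z$ is also nef, so it is at most $P$. Pushing forward by $r\colon\tilde X\to X'$ gives $r_*P\geq K_{X'/X}$. Thus the $r$--exceptional cycle $G=P-r^*r_*P$ satisfies $G\leq A-r^*K_{X'/X}$. Along the $r$--exceptional curves, the coefficients of the right-hand side are the log discrepancies of $X'$. Applying \eqref{eq:upper} over each point of $X'$, we obtain
\[
\Vol(X')\leq-G^2=-P^2+(r_*P)^2\leq\Vol(X). \qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:QG}}\label{s:proof}

For a deformation of $(X,0)$, we abbreviate
\[
\Delta V=\Vol(X)-\Vol(F),\qquad \Delta e=\eo(F)-\gamma(X),\qquad u=-K_F^2 .
\]
Both inequalities are contained in the following statement.

\begin{theorem}\label{thm:unified}
Every deformation satisfies $u\geq0$, $\Delta V\geq0$, and
\[
\Delta V\leq3\Delta e+u+\tfrac14\min(u,\Delta V).
\]
\end{theorem}

The global input is the logarithmic orbifold Bogomolov--Miyaoka--Yau inequality:

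\begin{prop}[{\cite[Theorem~10.14]{FA}, \cite{Meg, Lan}}]\label{prop:BMY}
Let $S$ be a normal projective surface and $D\subset S$ a reduced curve. If $(S,D)$ is log canonical and $K_S+D$ is nef, then
\[
(K_S+D)^2\leq3\int_{S\setminus D}\gamma\,d\chi .
\]
\end{prop}

\subsection{Reduction to an algebraic family}
We first arrange that the minimal model program applies.

\begin{lemma}\label{lem:algebraic}
For every deformation of $(X,0)$, there is an algebraic deformation over a smooth curve with the same values of $\eo(F)$, $\Vol(F)$ and $K_F^2$.
\end{lemma}

\begin{proof}
The semiuniversal deformation of an isolated singularity is the germ of a flat algebraic family \cite{Art, Elk, Gra}. Write it as $\cV\subset\CC^N\times B\to B$; after shrinking, all fibers are normal surfaces. Our deformation is induced by a holomorphic arc in $B$, which we may assume to be nonconstant. Replace $B$ by a resolution of the Zariski closure of the arc, and lift the arc. Now $B$ is smooth and irreducible, and the arc is Zariski dense. Let $b\in B$ be its center.

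Fix a Milnor ball for $(X,0)$, and a ball $W\subset B$ around $b$ over which all fibers are smooth along, and transverse to, the Milnor sphere. Take a log resolution of $\cV$ and of the locus where $\cV\to B$ is not smooth, which is an isomorphism outside this locus. Over a dense Zariski open set $U\subset B$, the resolution and all strata of its exceptional divisor are smooth over the base. The set $W\cap U$ is connected. By Ehresmann's theorem, the resolved fibers inside the Milnor ball, together with their exceptional curves, form a locally trivial family over $W\cap U$. Their canonical classes come from a single class on the total space. Hence the three invariants are constant on $W\cap U$. The punctured arc lies in this set near $b$. The same is true of a smooth algebraic curve through $b$ that meets $U$, and we restrict the family to such a curve.
\end{proof}

From now on, $\lambda\colon\cX\to T$ is a flat family of normal surfaces over a smooth affine curve, and $\cX$ is an affine variety. We may assume that the central fiber $X$ is irreducible and smooth away from $0$, and that it is defined by a function $t$ on $T$. A finite base change keeps $\cX$ normal and does not change $F$.

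\subsection{A minimal model of the deformation}\label{ss:model}
By semistable reduction \cite[Theorem~7.17]{KM}, after a finite base change $\cX$ has a projective resolution with reduced central fiber, such that this fiber and the exceptional divisors have simple normal crossings. Take as boundary the central fiber plus all exceptional divisors that dominate $T$, and run the log minimal model program over $\cX$ \cite{FA}. The result is a projective birational morphism $\pi\colon\cY\to\cX$ with the following properties. The threefold $\cY$ is $\QQ$--factorial, and its central fiber $Y_0$ is reduced. If $\cE$ is the sum of the exceptional divisors that dominate $T$, then $(\cY,Y_0+\cE)$ is dlt. Finally, since $Y_0$ is principal,
\[
L=K_\cY+\cE
\]
is $\pi$--nef. By log abundance for threefolds \cite{KMM} (see also \cite[Theorem~1.1]{HX}), $L$ is $\pi$--semiample.

Over the smooth locus of $\cX$, the divisor $L-\pi^*K_\cX$ is nef and contains every exceptional divisor with positive coefficient. By the negativity lemma there are no exceptional divisors there, and so $\pi$ is an isomorphism over this locus. In particular,
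\[
Y_0=Z+S_1+\dots+S_r ,
\]
where $Z$ is a partial resolution of $X$, and the $S_j$ are projective surfaces in $\pi^{-1}(0)$.

In a dlt pair, the components of the intersections of the reduced boundary divisors are normal and are exactly the log canonical centers, and the pair has simple normal crossings at their generic points \cite[Theorem~4.16]{Kol13}. Let $D\subset Z$ and $D_j\subset S_j$ be the reduced curves cut out by the other components of $Y_0+\cE$. At the generic point of any other curve in $Y_0$, the Cartier divisor $Y_0$ is smooth, and hence so is $\cY$. Adjunction therefore gives
\[
L|_Z=K_Z+D,\qquad L|_{S_j}=K_{S_j}+D_j ,
\]
and the pairs $(Z,D)$ and $(S_j,D_j)$ are dlt. The curve $D$ lies over $0$, so Lemma~\ref{lem:nef} applies to $(Z,D)$. We let $X'$ be the contraction of $D$ and put
\[
s=\sum_j(K_{S_j}+D_j)^2\geq0 .
\]

For small $t\neq0$, the curve $E_t=\cE|_{Y_t}$ is the whole reduced exceptional curve of the map $Y_t\to X_t$ between the fibers. The pair $(Y_t,E_t)$ is dlt, and $K_{Y_t}+E_t=L|_{Y_t}$ is nef over $X_t$. Thus \eqref{eq:nefmodel} applies at each point in the image of $E_t$. All other points of $X_t$ are quotient singularities.

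\subsection{Euler characteristics}
Define a constructible function $\varphi$ on $\cY\setminus Y_0$ as follows. It vanishes on $\cE$, and at any other point it is the invariant $\gamma$ of the fiber through that point. By \eqref{eq:nefmodel}, the integral of $\varphi$ over $\pi^{-1}(F)$ is $\eo(F)$. For $y\in Y_0$, let $\varepsilon(y)$ be the integral of $\varphi$ over the nearby fiber of the germ $(\cY,y)$. Specialization of constructible functions commutes with proper direct images \cite{Ver}. So $\varepsilon$ is constructible, and
\begin{equation}\label{eq:integral}
\eo(F)=\int_{\pi^{-1}(0)}\varepsilon\,d\chi .
\end{equation}

The first part of the next lemma, together with its proof by local covers, corresponds to the boundary computation in \cite{OAI}.

\begin{lemma}\label{lem:local}
If $y\in Y_0$ lies on at least two components of $Y_0+\cE$, then $\varepsilon(y)=0$. Otherwise, $\varepsilon(y)\geq\gamma(Y_0,y)$.
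\end{lemma}

\begin{proof}
Let $H_1,\dots,H_l$ be the components through $y$, where $l\leq3$ and $H_1\subset Y_0$. Composing index one covers, we get a finite map of normal germs $h\colon(\cU,y')\to(\cY,y)$, \'etale in codimension one, such that $K_\cU$ and all the divisors $H_i'=h^*H_i$ are Cartier. On nearby fibers, $h$ is \'etale outside a finite set. Since $\gamma$ is multiplicative under coverings of links, $\varepsilon(y')=\deg(h)\,\varepsilon(y)$. Each pair $(\cY,H_i)$ is plt. Hence $(\cU,H_i')$ is plt and $H_i'$ is normal \cite[Propositions~5.20 and~5.51]{KM}.

Suppose $l\geq2$. We claim that $\cU$ is smooth and $\sum H_i'$ has simple normal crossings. If $l=3$, then $y$ is a log canonical center, so this already holds on $\cY$ and $h$ is the identity. If $l=2$, then $(H_1,H_1\cap H_2)$ is plt at $y$. By adjunction, $(H_1',H_2'|_{H_1'})$ is its crepant pullback under a finite map, so it is plt too. Thus the Cartier divisor $H_2'|_{H_1'}$ is a reduced smooth curve. This curve is cut out in $\cU$ by the equations of $H_1'$ and $H_2'$, so these equations extend to a regular system of parameters, and the claim follows. In suitable coordinates, $t=z_1\cdots z_p$ and $h^{-1}(\cE)=\{z_{p+1}\cdots z_l=0\}$, for some $1\leq p\leq l$. The nearby fiber is smooth, and the complement of $h^{-1}(\cE)$ in it is homotopy equivalent to a torus of dimension $l-1\geq1$. Hence $\varepsilon(y')=0$.

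Suppose $l=1$. Near $y$, the threefold $\cY$ is smooth along $Y_0\setminus y$, so $h$ is \'etale there, and $\gamma(H_1',y')=\deg(h)\,\gamma(Y_0,y)$. The germ $H_1'$ is a Gorenstein quotient singularity, so it is smooth or a rational double point. It remains to show that the nearby fiber $F'$ of a deformation of a rational double point satisfies $\eo(F')\geq\gamma$. By the Brieskorn--Grothendieck theory \cite{Bri, Slo}, the minimal resolution of $F'$ is diffeomorphic to that of the double point, and the Dynkin diagrams of the singularities of $F'$ are the components of a full subgraph of its diagram. Contracting the curves of this subgraph gives a partial resolution with the same singularities and the same Euler characteristic as $F'$. For this partial resolution, $K^2$ and all volumes vanish. So Proposition~\ref{prop:partial} gives the desired inequality.
\end{proof}

By \eqref{eq:nefmodel}, $\gamma$ vanishes on the image of $D$ in $X'$. Hence the integral of $\gamma$ over the part of $Z\setminus D$ above $0$ is $\eo(X')$. Combining \eqref{eq:integral}, Lemma~\ref{lem:local} and Proposition~\ref{prop:BMY}, we get
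\begin{equation}\label{eq:euler}
\eo(F)\ \geq\ \eo(X')+\sum_j\int_{S_j\setminus D_j}\gamma\,d\chi\ \geq\ \eo(X')+\frac s3 .
\end{equation}

\subsection{Self-intersections}\label{ss:square}
Let $\cY_\epsilon$ be the part of $\cY$ over the Milnor ball and a small disc in $T$, and let $\partial$ be the part of $\cY_\epsilon$ over the Milnor sphere. Then $\partial$ is the product of $M$ and the disc, and $c_1(L)$ vanishes rationally on it. Choose a lift $c\in H^2(\cY_\epsilon,\partial;\QQ)$ of $c_1(L)$. Because $Y_0$ is reduced, $[Y_t]=[Z]+\sum[S_j]$ in $H_4(\cY_\epsilon,\partial;\QQ)$. We evaluate $c^2$ on both sides.

On $Y_t$, the class $L$ is the orthogonal sum of the pullback of $K_F$ and the log discrepancy cycles. By \eqref{eq:nefmodel}, its square is $K_F^2-\Vol(F)$. On $Z$, the square is $K_{X'}^2-\Vol(X')$ by Lemma~\ref{lem:nef}, and the $S_j$ contribute $s$. Writing $u'=-K_{X'}^2\geq0$, we obtain
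\begin{equation}\label{eq:square}
\Vol(X')-\Vol(F)=s+u-u' .
\end{equation}

\subsection{Pluricanonical forms}
We still need to control the sign of $u-u'$. We have not exhibited $F$ as a deformation of $X'$, since it is not clear that the surfaces $S_j$ can be contracted in $\cY$ by themselves. So we cannot appeal to semicontinuity of the volume, and we count forms directly.

\begin{prop}\label{prop:forms}
We have $\Vol(F)+s\leq\Vol(X')$. Equivalently, $u\geq u'$.
\end{prop}

\begin{proof}
Let $m$ be large and divisible, and set
\[
\cF=\OO_\cX(mK_\cX),\qquad \cG=\pi_*\OO_\cY(mL)\subset\cF,\qquad \cQ=\cF/\cG .
\]
Since $\cX$ is affine, we identify these sheaves with their modules of sections. The sheaf $\cQ$ is supported on the singular points of the fibers, so its analytic stalk at $0$ is a finite $\CC\{t\}$--module. Let $\ell_m$ be its rank, and consider the map
\[
\rho\colon\cG/t\cG\longrightarrow\cF/t\cF .
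\]
By the snake lemma, the kernel and cokernel of $\rho$ are those of multiplication by $t$ on $\cQ$. Therefore
\begin{equation}\label{eq:index}
\ell_m+\dim\ker\rho=\dim\coker\rho .
\end{equation}
We estimate the three terms in turn.

\smallskip
\noindent\underline{\textit{The rank}}. Choose a small $t\neq0$ outside a countable set, so that for all $m$ the formation of $\cF$ and $\cG$ commutes with restriction to $X_t$, and $\cQ$ is flat at $t$. Applying Proposition~\ref{prop:wahl} to $(Y_t,E_t)$ gives
\[
\ell_m=\tfrac12\Vol(F)\,m^2+O(m).
\]

\smallskip
\noindent\underline{\textit{The kernel}}. Since $L$ is semiample over $\cX$, there is a birational morphism $g\colon\cY\to\cY^c$ onto a normal variety over $\cX$, such that $L=g^*L^c$ with $L^c$ relatively ample. The central fiber $Y_0^c$ is reduced, because its structure sheaf embeds in $g_*\OO_{Y_0}$. Its components are $Z^c=g(Z)$ and the images of those $S_j$ with $(K_{S_j}+D_j)^2>0$. The map $g$ is birational onto each of them. By Serre vanishing,
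\[
\cG/t\cG=H^0(Y_0^c,mL^c).
\]
As $\cF$ is reflexive, $\cF/t\cF$ is torsion free, and so it embeds in $\OO_X(mK_X)$. It follows that $\ker\rho$ consists of the sections that vanish on $Z^c$. The ideal sheaf of $Z^c$ in $Y_0^c$ is supported on the compact components, and has rank one on each of them. By asymptotic Riemann--Roch,
\[
\dim\ker\rho=\tfrac12\,s\,m^2+O(m).
\]

\smallskip
\noindent\underline{\textit{The cokernel}}. By Serre vanishing again, the image of $\rho$ is $H^0(Z^c,mL^c)$. This space has codimension $O(m)$ in $H^0(Z,m(K_Z+D))$, because the sheaf $g_*\OO_Z/\OO_{Z^c}$ is supported on a compact set of dimension at most one.

On the other hand, a section of $\cF$ defines an $m$--canonical form on $\cY$ that is regular outside the exceptional divisors, that is, outside $\cE\cup\bigcup S_j$. Its residue on $Z$ is thus regular on $Z\setminus D$. This shows that $\cF/t\cF\subset H^0(Z\setminus D,mK_Z)$, and hence
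\[
\dim\coker\rho\leq\dim\frac{H^0(Z\setminus D,\,mK_Z)}{H^0(Z,\,m(K_Z+D))}+O(m).
\]
The quotient on the right injects into the direct sum of the local quotients of Proposition~\ref{prop:wahl}, taken at the points of $X'$ in the image of $D$. Therefore
\[
\dim\coker\rho\leq\tfrac12\Vol(X')\,m^2+O(m).
\]

Comparing the coefficients of $m^2$ in \eqref{eq:index} proves the first assertion. The second is equivalent to it by \eqref{eq:square}.
\end{proof}

\subsection{Combining the estimates}
We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:unified}]
Put $w=\Vol(X)-\Vol(X')$. Lemma~\ref{lem:nef} and Proposition~\ref{prop:forms} give $0\leq w\leq u'\leq u$. By \eqref{eq:square},
\[
\Delta V=w+s+(u-u')\geq w .
\]
Thus $0\leq w\leq\min(u,\Delta V)$. Proposition~\ref{prop:partial} says that $3(\eo(X')-\gamma(X))+u'\geq\frac34w$. Together with \eqref{eq:euler}, this yields
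\begin{equation}\label{eq:final}
3\Delta e+u\ \geq\ s+(u-u')+\tfrac34w\ =\ \Delta V-\tfrac14w ,
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Bounding the minimum in Theorem~\ref{thm:unified} by $\Delta V$ gives \eqref{eq:general}. Suppose that equality holds. Then \eqref{eq:final} forces $w=\Delta V$, so that $s=0$ and $u=u'$, and it also forces $\delta(X')=\delta(X)$. If $X'=X$, then $u=\Delta V=0$, and hence $\Delta e=0$. Otherwise, by Proposition~\ref{prop:partial}, $X'$ has a single exceptional curve $C$, of discrepancy $-3$, and $(X',C)$ is plt. Resolving the cyclic quotient points of $X'$ produces a star-shaped graph with central curve $C$. Finally, $\Vol(F)=\Vol(X')=0$, so $F$ is log canonical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QG}]
A multiple of $K_\cX$ is trivial near $0$. So the canonical class of the smooth part of $F$ is torsion, and $u=0$. Now apply Theorem~\ref{thm:unified}.
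\end{proof}

\section{Proof of Theorem~\ref{thm:sharp} and examples}\label{s:examples}

The two assertions of the theorem are proved by the two examples below.

\begin{example}\label{ex:rational}
Blow up the origin of $\CC^2$, and let $C$ be the exceptional curve. Let $\ell_1,\dots,\ell_7$ be the strict transforms of seven lines through the origin, each with a linear coordinate. For $t\in\CC$, blow up the point with coordinate $t$ on each $\ell_i$. Then blow up six more times on each $\ell_i$, always at the point where its strict transform meets the newest exceptional curve. Finally, delete the strict transforms of the $\ell_i$. The resulting surfaces $\tilde X_t$ form a smooth family.

For $t\neq0$, the compact curves of $\tilde X_t$ form seven disjoint chains, each consisting of six $(-2)$--curves. The curve $C$ is not among them, since it meets the deleted lines. For $t=0$, the curve $C$ is separated from the lines. It has self-intersection $-8$, and the seven chains are attached to it by their ends. This configuration contracts to a rational singularity $(X,0)$. Since $(X,0)$ is rational, the family blows down to a deformation of $(X,0)$ \cite{Rie, Wah76}. The nearby fiber $F$ has seven singular points of type $A_6$.

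Let $X'$ be the partial resolution of $X$ obtained by contracting the chains in $\tilde X_0$. The chains persist in the smooth family, so $F$ and $X'$ have the same $\eo$ and $K^2$. On $X'$, we have
\[
C^2=-8+7\cdot\tfrac67=-2,\qquad (K_{X'}+C)\cdot C=-2+7\cdot\tfrac67=4 .
\]
Hence $K_{X'}$ is numerically equal to $-3C$. The pair $(X',C)$ is plt, and $K_{X'}+C\equiv-2C$ is nef. By \eqref{eq:nefmodel}, $\Vol(X)=8$ and $\gamma(X)=0$. Furthermore,
\[
K_F^2=-18,\qquad \Vol(F)=0,\qquad \eo(F)=2-7\cdot\tfrac67=-4 .
\]
Both sides of \eqref{eq:general} equal $-12$, while $\Delta V=8>0$. So the constant $\frac34$ cannot be increased. Note also that $\Delta e<0$, which is impossible for $\QQ$--Gorenstein deformations.
\end{example}

\begin{example}\label{ex:cone}
We use the arrangement of elliptic curves found by Hirzebruch \cite{Hir}. Let $\zeta=e^{\pi i/3}$ and $A=(\CC/\Z[\zeta])^2$. Let $\Theta\subset A$ be the union of the four curves $x=0$, $y=0$, $y=x$ and $y=\zeta x$. Any two of them meet transversely, and only at the origin. Thus $\Theta$ is ample, $\Theta^2=12$, $\chi(\Theta\setminus0)=-4$ and $\chi(A\setminus\Theta)=3$.

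Let $n$ be even and put $k=n^2/4$. The preimage $\Theta_n$ of $\Theta$ under multiplication by $n$ is linearly equivalent to $n^2\Theta$. Its singularities are $n^4$ ordinary quadruple points, and they include the sixteen fixed points of $-1$. The divisor $2\Theta$ is linearly equivalent to the pullback of an ample Cartier divisor $H$ on the Kummer surface $A/{\pm1}$. The curve $\Theta_n$ is symmetric and has even multiplicity at the origin. Hence its equation is invariant, and descends to a section of $2kH$. Let $S$ be the double cover of $A/{\pm1}$ defined by this section, and let $H_S$ be the pullback of $H$. Then
\[
K_S=kH_S,\qquad H_S^2=48 .
\]
The double cover of $A$ branched along $\Theta_n$ has $n^4$ simple elliptic points, and $S$ is its quotient by an involution that acts freely on the smooth locus. So $S$ is normal, and each of its singular points has $\Vol=\gamma=0$. The smooth locus of $S$ has Euler characteristic
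\[
\tfrac12(2\cdot3n^4-4n^4)=n^4=16k^2 .
\]

Fix $r$ such that $rH$ is very ample. Let $f$ be a general section of $rH_S$. Its zero set $C$ is a smooth connected curve that avoids the singular points. Let $\cX$ be the spectrum of $\bigoplus_{j\geq0}H^0(S,jrH_S)$. It is $\QQ$--Gorenstein, since $K_S$ is a rational multiple of $rH_S$. Every multiple of $H$ has vanishing $H^1$ on the Kummer surface, so
\[
H^1(S,jrH_S)=H^1(jrH)\oplus H^1((jr-k)H)=0\qquad\text{for all } j\in\Z .
\]
It follows that the central fiber $X$ of $f\colon\cX\to\CC$ is the normal cone over $(C,rH_S|_C)$. The other fibers are isomorphic to $S\setminus C$, and the $\CC^*$--action identifies them topologically with the interior of $F$. We have $C^2=48r^2$ and $-\chi(C)=48r(k+r)$. Therefore
\[
\Delta V=\frac{\chi(C)^2}{C^2}=48(k+r)^2,\qquad \Delta e=16k^2+48r(k+r).
\]
The ratio $\Delta V/\Delta e$ tends to $3$ as $n\to\infty$. This completes the proof of Theorem~\ref{thm:sharp}.
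\end{example}

\section{Milnor fibers and adjacencies}\label{s:applications}

It remains to deduce the corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
The Milnor fiber and the resolution induce homotopic fields of complex tangencies on $M$, with torsion Chern class. The number $K^2-2\chi-3\sigma$ depends only on this homotopy class \cite[Theorem~4.5]{Gom}. Hence $K_F^2=\theta+2\chi(F)+3\sigma(F)$, and substituting into \eqref{eq:general} gives the first inequality. Since $b_1(F)=0$ by \cite{GS}, we have $\chi(F)=\mu+1$. So the second inequality follows from Theorem~\ref{thm:QG}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adjacency}]
The total space of the deformation is a complete intersection, so Theorem~\ref{thm:QG} applies. Smoothing the points $x_i$ turns $F$ into the Milnor fiber of $(X,0)$, and therefore $\chi(F)=1+\mu(X)-\sum\mu(x_i)$; see \cite{Loo}. It follows that
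\[
\beta(X)-\sum_i\beta(x_i)=\Delta e-\tfrac13\Delta V\geq0 .
\]
Applied to a smoothing, this shows that $\beta$ is always nonnegative. A node has $\beta=\frac32$, and the bound on the number of nodes follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Let $C=\{f=0\}$, and consider the surface singularity $X_n=\{z^n=f(x,y)\}$. Its Milnor number is $(n-1)\mu(C)$. To find its volume, take a log resolution $p$ of $(\CC^2,C)$, and write $p^*C=\tilde C+\Gamma$. Let $W$ be the normalization of the pullback of $X_n\to\CC^2$, with covering map $h$ and reduced exceptional curve $E_W$. By the ramification formula,
\[
K_W+E_W=h^*\bigl(K+E+(1-\tfrac1n)\tilde C\bigr).
\]
So $(W,E_W)$ is log canonical, and its log discrepancy cycle over $X_n$ is $h^*(A_C+\frac1n\Gamma)$. Zariski decompositions are preserved by $h^*$, and the square of the nef part depends continuously on the cycle. Hence $\Vol(X_n)/n$ tends to $\Vol(\CC^2,C)$, and
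\[
\lim_{n\to\infty}\frac{3\beta(X_n)}{n}=3\mu(C)-\Vol(\CC^2,C)=2\mu(C)+M(C).
\]
A deformation $f_t$ of $f$ gives the deformation $z^n=f_t$ of $X_n$. The singular points of its nearby fiber are the corresponding covers of the germs $(C_t,z_i)$. Apply Corollary~\ref{cor:adjacency} and let $n\to\infty$ to get
\[
\sum_i\bigl(2\mu(z_i)+M(z_i)\bigr)\leq2\mu(C)+M(C).
\]
Since $C_t$ is connected and $\chi(C_t)=1-\mu(C)+\sum\mu(z_i)$, we have $b_1(C_t)=\mu(C)-\sum\mu(z_i)$, and the corollary follows.
\end{proof}

\end{document}
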